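\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hs}{\widehat{\sigma}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
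\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity and Syzygies]{Multigraded Regularity and the Degrees of Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Smith proved that multigraded regularity restricts the degrees of the minimal generators of a module. We extend their theorem to every step of the minimal free resolution. On any smooth projective toric variety $X$, this determines, up to a finite set, which degrees occur among the $i$th syzygies of $m$-regular modules. We show that the finite set is empty in many cases, and for every $X$ once the classes defining regularity include a sufficiently ample one. We also give a sharp numerical condition on a twist which ensures that an $m$-regular sheaf has a resolution of length at most $\dim X$ by Bondal-Thomsen line bundles. Unlike on a product of projective spaces, the twist cannot be omitted.
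\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo-Mumford regularity converts the vanishing of cohomology into information about free resolutions. Over a standard graded polynomial ring, the $i$th syzygies of an $m$-regular module have degree at most $m+i$, and its truncation at $m$ has a finite linear resolution \cite{EG}. Maclagan and Smith \cite{MS} introduced regularity over the homogeneous coordinate ring of a toric variety and proved partial analogues of both facts. Their Theorem~1.3 restricts the degrees of the minimal generators, and their Theorem~1.5 resolves the associated sheaf by a possibly infinite complex of line bundles.

The aim of this paper is to extend the first of these theorems to all syzygies, to give a finite version of the second, and to find out how far the resulting bounds are optimal.

Much is known on a product of projective spaces. There, regularity is characterized by virtual resolutions \cite{BES} and by the Betti numbers of truncations \cite{BCHS}. For other gradings, the available bounds on Betti numbers start from different hypotheses: the regularity of a coarsened grading in \cite{SVW}, or local cohomology at the components of the irrelevant ideal in \cite{BE1}. The closest work is that of Botbol and Chardin \cite{BC}. They prove a statement of the same form as Part~1 of Theorem~\ref{i:syz}, but for a regularity defined by the degrees of the variables instead of by nef classes. The two notions agree on a product of projective spaces, so in that case Part~1 is due to them.

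We state the results for a smooth projective toric variety $X$ of dimension $d \geq 1$ over an algebraically closed field $\Bbbk$. Its homogeneous coordinate ring $S = \Bbbk[x_1, \dotsc, x_n]$ is graded by $G = \Pic(X)$ and has irrelevant ideal $B$. Set $a_k := \deg(x_k)$ and $a_I := \sum_{k \in I} a_k$ for $I \subseteq [n] := \{1, \dotsc, n\}$. Let $\cK \subset G$ be the semigroup of nef classes, and fix a finite set $\cC \subset \cK \setminus \{0\}$ with $\NN\cC = \cK$. The main example is the minimal generating set. Throughout, $M$ is a finitely generated $G$-graded $S$-module and $\sF$ is a coherent sheaf on $X$.

\begin{definition}[\cite{MS}] \label{i:def}
The module $M$ is \emph{$m$-regular} if, for all $j \geq 1$ and all $c_1, c_2, \dotsc \in \cC$ (repetitions allowed), we have
\begin{enumerate}
\item $H_B^j(M)_p = 0$ for $p \in m - c_1 - \dotsb - c_{j-1} + \NN\cC$;
\item $H_B^0(M)_p = 0$ for $p \in m + c_1 + \NN\cC$.
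\end{enumerate}
The set of all such $m$ is $\reg(M)$. The sheaf $\sF$ is \emph{$m$-regular} if $H^j(X, \sF(p)) = 0$ for all $j \geq 1$ and all $p \in m - c_1 - \dotsb - c_j + \NN\cC$.
\end{definition}

We measure positivity with primitive collections; see \cite{Bat} or \S6.4 in \cite{CLS}. A \emph{primitive collection} is a minimal set $P \subseteq [n]$ of rays that do not span a cone of the fan. Its primitive relation is a homomorphism $\gamma_P \colon G \to \ZZ$ which is nonnegative on $\cK$ and satisfies
\begin{equation} \label{e:gamma}
\gamma_P(a_k) = 1 \text{ for } k \in P, \qquad \gamma_P(a_k) \leq 0 \text{ for } k \notin P.
\end{equation}
These relations generate the Mori cone. We call $P$ \emph{extremal} if $\gamma_P$ spans an extremal ray. Thus, $q \in \cK$ if and only if $\gamma_P(q) \geq 0$ for all extremal $P$.

Our first result shows that regularity restricts the degrees of all syzygies.

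\begin{theorem} \label{i:syz}
We have $\Tor_i^S(M, \Bbbk)_p = 0$ in each of the following cases:
\begin{enumerate}
\item there is $c \in \cC$ such that $p - c - a_I \in \reg(M)$ for all $I \subseteq [n]$ with $|I| = i$;
\item there is $m \in \reg(M)$ such that $\gamma_P(p - m) \geq i+1$ for all extremal $P$.
\end{enumerate}
\end{theorem}

For $i = 0$, Part~1 is Theorem~1.3 in \cite{MS}. For $X = \PP^d$ and $\cC = \{1\}$, either part is the classical bound. Part~1 holds for all the multigraded rings considered in \cite{MS}, with any finite set $\cC \subset \cK \setminus \{0\}$.

To discuss optimality, we shift degrees so that $m = 0$. For $0 \leq i \leq n$, set
\begin{align*}
\cB_i &:= \{ p \in G : \text{$\Tor_i^S(M,\Bbbk)_p \neq 0$ for some $0$-regular $M$} \}, \\
\cD_i &:= \{ q + a_I : \text{$|I| = i$, and $q \in G$ is zero or not nef} \}.
\end{align*}
The module $\Bbbk(-q)$ is $0$-regular exactly when $q$ is zero or not nef, so the Koszul complex shows that $\cD_i \subseteq \cB_i$. The second result says that almost no other degree occurs.

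\begin{theorem} \label{i:exact}
The set $\cB_i \setminus \cD_i$ is finite. Moreover, $\cB_i = \cD_i$ in each of the following cases:
\begin{enumerate}
\item $i = 0$ or $i \geq d$;
\item $i \geq 2$, and $X$ has two disjoint invariant prime divisors, or is a toric projective bundle, or has dimension at most $3$, or has Picard rank at most $3$;
\item $\cC$ contains a class $c$ with $\gamma_P(c) \geq t_X$ for all primitive collections $P$, where $t_X$ is a constant depending only on $X$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $X$ be the Hirzebruch surface $\mathbb{F}_2$, so $a_1 = a_3 = (1,0)$, $a_2 = (-2,1)$, $a_4 = (0,1)$ and $\cK = \NN^2$. A degree $p$ occurs among the second syzygies of some $0$-regular module if and only if $p \notin (2,2) + \NN^2$. By Example~\ref{x:surfaces}, it occurs among the first syzygies if and only if $p \notin (1,1) + \NN^2$.
\end{example}

Equality does not always hold: it fails for $i = 1$ on $\PP^1 \times \PP^1$ with the minimal $\cC$. For the minimal $\cC$, we have not determined the finite set $\cB_i \setminus \cD_i$ on every $X$; see Problem~\ref{q:open}.

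We turn to resolutions of sheaves. Theorem~1.5 in \cite{MS} uses the unbounded sequence of degrees $m + ic$, where $c$ must belong to $\reg(S)$. We replace these by a translate of the finite set
\[
\Theta := \{ \theta \in G : \text{$\theta = t_1 a_1 + \dotsb + t_n a_n$ for some real numbers $0 \leq t_k < 1$} \}.
\]
The line bundles $\sO_X(-\theta)$ form the Bondal-Thomsen collection. On a product of projective spaces, they resolve $\sF(m)$ whenever $\sF$ is $m$-regular \cite{BES, BCHS}. On any $X$, they resolve sufficiently positive twists of $\sF$ \cite{HHL}. The next result says how much twisting is needed.

\begin{theorem} \label{i:res}
\leavevmode
\begin{enumerate}
\item Let $\sF$ be $m$-regular and let $\delta \in G$. If there is $c \in \cC$ such that $\gamma_P(\delta + c) \geq |P| - 1$ for all extremal $P$, then there is an exact sequence
\[
0 \longrightarrow \sE_d \longrightarrow \dotsb \longrightarrow \sE_0 \longrightarrow \sF \longrightarrow 0
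\]
in which each $\sE_i$ is a finite sum of line bundles $\sO_X(-m-\delta-\theta)$ with $\theta \in \Theta$.
\item In every odd dimension $d \geq 5$, Part~1 becomes false if $|P|-1$ is replaced by $|P|-2$, even if resolutions of any length are allowed. For $d = 5$, there is a counterexample with $\delta = 0$.
\end{enumerate}
\end{theorem}

Part~1 is a short application of the resolution of the diagonal of Hanlon, Hicks and Lazarev \cite{HHL}. Part~2 shows that the untwisted statement for products of projective spaces does not extend to all smooth projective toric varieties.

Section~2 proves an exactness criterion for free complexes and deduces Theorem~\ref{i:syz}. In Section~3, we study the set $\cB_i \setminus \cD_i$. Section~4 contains the results on resolutions of sheaves.

\section{Degrees of Syzygies}

In this section, we bound Koszul homology in terms of regularity. Until the final proof, $S$ may be graded by any finitely generated abelian group, $B$ may be any homogeneous ideal, and $\cC$ may be any finite set of nonzero degrees $c$ such that $B \subseteq \sqrt{\langle S_c \rangle}$. By Lemma~2.4 in \cite{MS}, this includes the general setting of that paper when $\cC \subset \cK \setminus \{0\}$.

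Let $E' \xrightarrow{\alpha} E \xrightarrow{\beta} E''$ be a complex of finitely generated graded free modules. Its \emph{homotopy ideal} consists of all $g \in S$ such that $g \cdot \mathrm{id}_E = \alpha h + h' \beta$ for some maps $h \colon E \to E'$ and $h' \colon E'' \to E$. This ideal is homogeneous, and for $g \in S_c$ we may take $h$ and $h'$ to have degree $c$. The following lemma adapts Mumford's induction on hyperplane sections \cite[Lecture~14]{Mum}, which is also the method of \S5 in \cite{MS}. Its hypothesis involves only the degrees in $E'$.

\begin{lemma} \label{l:key}
Assume that the homotopy ideal contains $S_c$ for some $c \in \cC$, and write $E' = \bigoplus_\nu S(-q_\nu)$. If $H_B^0(M) = 0$ and $p - q_\nu \in \reg(M)$ for all $\nu$, then
\[
(M \otimes E')_p \longrightarrow (M \otimes E)_p \longrightarrow (M \otimes E'')_p
\]
is exact.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, the case $M = 0$ being trivial. No associated prime of $M$ contains $B$, so none contains $S_c$. As $\Bbbk$ is infinite, there is a nonzerodivisor $g \in S_c$ on $M$. Let $\overline{M}$ be the quotient of $M/gM$ by $H_B^0(M/gM)$. For $j \geq 1$, we have exact sequences
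\[
H_B^j(M)_q \longrightarrow H_B^j(\overline{M})_q \longrightarrow H_B^{j+1}(M)_{q-c} \, .
\]
Hence $\reg(M) \subseteq \reg(\overline{M})$, and the induction hypothesis applies to $\overline{M}$.

Let $M^+$ consist of the elements of $M[g^{-1}]$ that some power of $B$ multiplies into $M$. The kernel of $M \to \overline{M}$ lies in $gM^+$. Since $H_B^0(M^+) = 0$ and $M^+/M$ is $B$-torsion, $M^+/M$ embeds in $H_B^1(M)$. Therefore $M^+_q = M_q$ for all $q \in \reg(M)$, which gives $(M^+ \otimes E')_p = (M \otimes E')_p$.

Now let $z \in (M \otimes E)_p$ be a cycle. Its image in $\overline{M} \otimes E$ is a boundary. After subtracting a boundary from $z$, we may assume that this image is zero. Then $z = gz'$ with $z' \in (M^+ \otimes E)_{p-c}$, and $\beta z' = 0$ because $g$ is a nonzerodivisor on $M^+$. It follows that $z = (\alpha h + h'\beta) z' = \alpha(hz')$. The element $hz'$ belongs to $(M^+ \otimes E')_p = (M \otimes E')_p$, so $z$ is a boundary.
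\end{proof}

For $P \subseteq [n]$, let $K(P)$ be the Koszul complex on the variables $x_k$ with $k \in P$. The module $K_i(P)$ has a basis element $e_I$ of degree $a_I$ for each $I \subseteq P$ with $|I| = i$. We write $\partial$ for the differential and $H_i(P;M)$ for the homology of $M \otimes K(P)$.

\begin{proposition} \label{p:koszul}
Let $c \in \cC$ satisfy $S_c \subseteq \langle x_k : k \in P \rangle$. We have $H_i(P;M)_p = 0$ in each of the following cases, where $I$ ranges over subsets of $P$:
\begin{enumerate}
\item $p - c - a_I \in \reg(M)$ whenever $|I| = i$;
\item $H_B^0(M)_{p - a_I} = 0$ whenever $|I| = i$, and $p - a_I \in \reg(M)$ whenever $|I| = i+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $(H_B^0(M) \otimes K_i(P))_p = 0$, so $H_i(P;M)_p$ injects into $H_i(P; M/H_B^0(M))_p$. As $\reg(M) \subseteq \reg(M/H_B^0(M))$, we may assume that $H_B^0(M) = 0$.

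Choose $g_1, \dotsc, g_s \in S_c$ generating $\langle S_c \rangle$ and write $g_\nu = \sum_{k \in P} g_{\nu k} x_k$. Exterior multiplication by $\sum_k g_{\nu k} e_k$ is a map $h_\nu$ of degree $c$ with
\begin{equation} \label{e:homotopy}
g_\nu = \partial h_\nu + h_\nu \partial \, .
\end{equation}
For Part~2, apply Lemma~\ref{l:key} to $K_{i+1}(P) \to K_i(P) \to K_{i-1}(P)$. For Part~1, apply it to the complex
\[
K_i(P)(-c)^{\oplus s} \xrightarrow{\;(\partial h_1, \dotsc, \partial h_s)\;} K_i(P) \xrightarrow{\;\partial\;} K_{i-1}(P) \, .
\]
By \eqref{e:homotopy}, its homotopy ideal contains every $g_\nu$, and its first term is generated in the degrees $c + a_I$ with $|I| = i$. Every cycle of degree $p$ therefore has the form $\sum_\nu \partial h_\nu w_\nu$, which is a Koszul boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:syz}]
We have $\Tor_i^S(M,\Bbbk) = H_i([n];M)$, and $S_c \subseteq \langle x_1, \dotsc, x_n \rangle$ because $c \neq 0$. Part~1 is thus Part~1 of Proposition~\ref{p:koszul}. In Part~2, \eqref{e:gamma} gives $\gamma_P(p - m - a_I) \geq i + 1 - |I|$ for all extremal $P$. Hence $p - m - a_I$ is nef when $|I| = i+1$, and is nef and nonzero when $|I| = i$. Part~2 of Proposition~\ref{p:koszul} applies.
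\end{proof}

\section{Exceptional Degrees}

In this section, we prove Theorem~\ref{i:exact}. We return to the setting of the introduction and call the elements of $\cB_i \setminus \cD_i$ \emph{exceptional}. Fix $0 \leq i \leq n$ and $p \notin \cD_i$, so that
\begin{equation} \label{e:standing}
p - a_I \in \cK \setminus \{0\} \quad \text{for all $I \subseteq [n]$ with $|I| = i$.}
\end{equation}
If $M$ is $0$-regular, then $\cK \subseteq \reg(M)$ and $H_B^0(M)$ vanishes in the degrees \eqref{e:standing}. To show that $p$ is not exceptional, it therefore suffices to prove $\Tor_i^S(M,\Bbbk)_p = 0$ for $0$-regular modules with $H_B^0(M) = 0$. In the proofs below, $M$ is such a module.

Since $\cC$ spans $G \otimes \mathbb{Q}$, every primitive collection $P$ has $\gamma_P(c) > 0$ for some $c \in \cC$. Moreover, \eqref{e:gamma} shows that
\begin{equation} \label{e:contain}
\gamma_P(c) > 0 \quad \text{implies} \quad S_c \subseteq \langle x_k : k \in P \rangle \, .
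\end{equation}
We say that $P$ is \emph{tight} if it is extremal and $\gamma_P(p) = i < |P|$.

\begin{lemma} \label{l:tight}
If $|I| = i+1$ and $p - a_I$ is not nef, then $I$ is contained in a tight collection.
\end{lemma}

\begin{proof}
Choose an extremal $P$ with $\gamma_P(p - a_I) < 0$. For each $k \in I$, \eqref{e:standing} gives $\gamma_P(p - a_I) + \gamma_P(a_k) \geq 0$. By \eqref{e:gamma}, we obtain $k \in P$ and $\gamma_P(p - a_I) = -1$. Thus $I \subseteq P$ and $\gamma_P(p) = i$.
\end{proof}

Let $\cN_i$ be the set of $q \in G$ such that $q - a_I \in \cK$ for all $|I| = i$. We order $G$ by declaring $q' \leq q$ when $q - q' \in \cK$.

\begin{proposition} \label{p:finite}
The set $\cN_i$ has finitely many minimal elements. If $p$ is exceptional, then $p$ is one of them, and some primitive collection is tight.
\end{proposition}

\begin{proof}
The map $q \mapsto (\gamma_P(q))_P$ identifies the poset $\cN_i$ with a subset of a translate of $\NN^N$, where $N$ is the number of extremal collections. Dickson's lemma gives the first claim. If $p$ is not minimal, then $p - c \in \cN_i$ for some $c \in \cC$, and Part~1 of Theorem~\ref{i:syz} applies. If no collection is tight, then Lemma~\ref{l:tight} shows that Part~2 of Proposition~\ref{p:koszul} applies to $[n]$.
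\end{proof}

The following module, studied in \S4.5 of \cite{BC}, shows that exceptional degrees exist.

\begin{example} \label{x:p1p1}
Let $X = \PP^1 \times \PP^1$ with the minimal $\cC$, and let $f$ be an irreducible form of degree $(1,1)$. The bundle $\sO_X(q_1,q_2)$ restricts to $\sO_{\PP^1}(q_1+q_2)$ on the curve $f = 0$, and restriction of sections is surjective when $q_1, q_2 \geq 0$. Hence $S/\langle f \rangle$ is $0$-regular. Since $\cN_1 = (1,1) + \NN^2$, we have $\cB_1 \setminus \cD_1 = \{(1,1)\}$.
\end{example}

To handle tight collections, we need a version of Lemma~\ref{l:key} for sheaves. Call a vector bundle $\sV$ on $X$ \emph{admissible} if $H^1(X, \sF \otimes \sV) = 0$ for every $0$-regular sheaf $\sF$.

\begin{lemma} \label{l:sheaf}
Let $c \in \cC$. If, for every $g \in S_c$, the map $g \colon \sV(-c) \to \sV$ factors through an admissible bundle, then $\sV$ is admissible.
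\end{lemma}

\begin{proof}
Let $\sF \neq 0$ be $0$-regular, and choose $g \in S_c$ vanishing at no associated point of $\sF$. The cokernel of the injection $g \colon \sF(-c) \to \sF$ is $0$-regular and has support of smaller dimension. By induction on this dimension, the map $H^1(X, \sF \otimes \sV(-c)) \to H^1(X, \sF \otimes \sV)$ is surjective. By hypothesis, it factors through zero.
\end{proof}

\begin{proposition} \label{p:isolated}
Assume that $i \geq 1$ and $X \neq \PP^d$. Let $P$ be a primitive collection that shares at most one element with each extremal collection different from $P$. The degree $p$ is not exceptional in each of the following cases:
\begin{enumerate}
\item $P$ is not tight;
\item $i \geq 2$ and $P$ is disjoint from each extremal collection different from $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The decomposition $K([n]) = K(P) \otimes K([n] \setminus P)$ gives a spectral sequence converging to $\Tor^S(M,\Bbbk)_p$. In total degree $i$, its first page is the sum of the spaces
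\begin{equation} \label{e:page}
H_b(P;M)_{p - a_J} \, , \qquad 0 \leq b \leq i, \quad J \subseteq [n] \setminus P, \quad |J| = i - b \, .
\end{equation}

Suppose that $b = 0$, and choose $j \in J$ and $k \in P$. The class $p - a_J + a_j - a_k$ is nef by \eqref{e:standing}, so $\gamma_P(p - a_J) \geq 1$. Writing the nef class $p - a_J$ as a sum of elements of $\cC$, we find $c \in \cC$ with $\gamma_P(c) > 0$ and $p - a_J - c \in \cK$. By \eqref{e:contain} and Part~1 of Proposition~\ref{p:koszul}, the space \eqref{e:page} is zero.

Suppose that $b \geq 1$. By Part~2 of Proposition~\ref{p:koszul}, the space \eqref{e:page} is zero unless $p - a_J - a_I$ fails to be nef for some $I \subseteq P$ with $|I| = b+1$. In that event, Lemma~\ref{l:tight} places $I \cup J$ in a tight collection. This collection shares two elements with $P$, so it equals $P$, and therefore $J = \emptyset$. This proves Part~1. It also shows that $H_i(P;M)_p \to \Tor_i^S(M,\Bbbk)_p$ is always surjective.

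For Part~2, we may assume that $P$ is tight. Since $X \neq \PP^d$, there is another extremal collection $P'$. Let $Z \subseteq M \otimes K_i(P)$ be the module of cycles. The variables annihilate $\Tor_i^S(M,\Bbbk)$, so it is enough to prove that
\begin{equation} \label{e:cycles}
Z_p = \sum\nolimits_{l \in P'} x_l Z_{p - a_l} \, .
\end{equation}

The sheafified complexes $\widetilde{K}(P)$ and $\widetilde{K}(P')$ are exact and locally split. Consider the vector bundles
\[
\sW := \Ker\bigl( \widetilde{K}_i(P) \to \widetilde{K}_{i-1}(P) \bigr)(p), \qquad \sW' := \Ker\bigl( \widetilde{K}_1(P') \to \sO_X \bigr).
\]
We claim that $\sW \otimes \widetilde{K}_2(P')$ is admissible. It has a finite locally split resolution whose $t$th term, for $t \geq 0$, is a sum of line bundles $\sO_X(e)$ with
\[
e = p - a_I - a_J, \qquad I \subseteq P, \quad |I| = i+1+t, \qquad J \subseteq P', \quad |J| = 2 \, .
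\]
We have $\gamma_P(e) \geq -1-t$. Let $Q \neq P$ be extremal and choose $I_0 \subset I$ with $|I_0| = i-2$. Since $Q$ is disjoint from $I$, \eqref{e:gamma} and \eqref{e:standing} give
\begin{equation} \label{e:other}
\gamma_Q(e) \geq \gamma_Q(p - a_{I_0} - a_J) \geq 0 \, .
\end{equation}
Thus $e + (t+1)c$ is nef for any $c \in \cC$ with $\gamma_P(c) > 0$. Hence $H^{t+1}(X, \sF(e)) = 0$ for all $0$-regular $\sF$, and the claim follows.

Choose $c' \in \cC$ with $\gamma_{P'}(c') > 0$. By \eqref{e:contain} and \eqref{e:homotopy}, for each $g \in S_{c'}$ the map $g \colon \sW'(-c') \to \sW'$ factors through $\widetilde{K}_2(P')$. Lemma~\ref{l:sheaf} now shows that $\sW \otimes \sW'$ is admissible. For the $0$-regular sheaf $\sF = \widetilde{M}$, we obtain a surjection
\[
\bigoplus\nolimits_{l \in P'} H^0\bigl(X, \sF \otimes \sW(-a_l)\bigr) \longrightarrow H^0(X, \sF \otimes \sW) \, .
\]
The map $M_q \to H^0(X, \sF(q))$ is injective for all $q$ and bijective for nef $q$. For $I \subseteq P$ with $|I| = i$ and $l \in P'$, the class $p - a_I$ is nef by \eqref{e:standing}, and $p - a_I - a_l$ is nef by Lemma~\ref{l:tight}. The target and the summands above are therefore $Z_p$ and $Z_{p-a_l}$, which proves \eqref{e:cycles}.
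\end{proof}

Enlarging $\cC$ removes all exceptional degrees, with no assumption on $X$.

\begin{proposition} \label{p:ample}
There is an integer $t_X$ with the following property. If $\cC$ contains a class $c$ with $\gamma_P(c) \geq t_X$ for all primitive collections $P$, then no degree is exceptional.
\end{proposition}

\begin{proof}
Write $K := K([n])$ and $E' := S(-p) \otimes_\Bbbk (K_{i+1})_p$, and let $\alpha \colon E' \to K_i$ be induced by $\partial$. Fix a maximal cone $\sigma \subset [n]$ with complement $\hs$, and set $x_{\hs} := \prod_{l \in \hs} x_l$. The classes $a_l$ with $l \in \hs$ form a basis of $G$, and $\cK$ lies in the orthant $G_\sigma$ that they generate.

We first show that, after inverting $x_{\hs}$, the image of $\alpha$ contains $\partial e_I$ for every $I$ with $|I| = i+1$. This is clear when $p - a_I \in G_\sigma$, since $S$ then has a monomial of degree $p - a_I$ which becomes a unit. There are three cases.
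\begin{itemize}
\item If $|I \cap \hs| \geq 2$, then $p - a_I + a_j \in G_\sigma$ for two different $j \in \hs$, so $p - a_I \in G_\sigma$.
\item If $I \cap \hs = \{j\}$, set $\tau := I \setminus \{j\}$. As $p - a_\tau$ is a nonzero element of $G_\sigma$, there is $l \in \hs$ with $p - a_\tau - a_l \in G_\sigma$. We are done if $l = j$. Otherwise, $\partial^2 e_{I \cup \{l\}} = 0$ expresses $x_l \partial e_I$ in terms of $\partial e_{\tau \cup \{l\}}$ and elements covered by the first case.
\item If $I \cap \hs = \emptyset$, choose any $l \in \hs$. The relation $\partial^2 e_{I \cup \{l\}} = 0$ expresses $x_l \partial e_I$ in terms of elements covered by the second case.
\end{itemize}

After inverting $x_{\hs}$, the complex $K$ has a contracting homotopy $h'$. We have just shown that $\partial h' \colon K_i \to K_i$ lifts through $\alpha$, so $\mathrm{id} = \alpha h + h' \partial$ on $K_i$. Clearing denominators, we see that the homotopy ideal of $E' \to K_i \to K_{i-1}$ contains $x_{\hs}^{\,t}$ for some $t \geq 1$.

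By Proposition~\ref{p:finite}, we need only consider a finite set of pairs $(i,p)$, and this set does not depend on $\cC$. Choose one $t$ that works for all these pairs and all $\sigma$, and set $t_X := nt$. By \eqref{e:gamma}, a monomial of degree $c$ has, in every primitive collection, a variable with exponent at least $t$. The variables with smaller exponent thus lie in a maximal cone $\sigma$, and $x_{\hs}^{\,t}$ divides the monomial. Hence the homotopy ideal contains $S_c$. Since $E'$ is generated in degree $p$ and $0 \in \reg(M)$, Lemma~\ref{l:key} shows that every cycle in $(M \otimes K_i)_p$ is a boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:exact}]
Finiteness follows from Proposition~\ref{p:finite}, and Part~3 is Proposition~\ref{p:ample}. If $i = 0$ or $X = \PP^d$, then the unique minimal element of $\cN_i$ lies in $\cD_i$, so no degree is exceptional. Assume that $X \neq \PP^d$. Every primitive collection then has at most $d$ elements, so none is tight when $i \geq d$. This proves Part~1.

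Let $i \geq 2$. Two disjoint invariant prime divisors form a primitive collection with two elements. It is not tight and lies in no other primitive collection, so Part~1 of Proposition~\ref{p:isolated} applies. Such a pair exists when $d \leq 3$, because a simplicial sphere of dimension one or two has a missing edge unless it bounds a simplex.

For a projective bundle, the rays of the fiber form a primitive collection disjoint from all others, so Part~2 of Proposition~\ref{p:isolated} applies. This includes Picard rank $2$ by Theorem~7.3.7 in \cite{CLS}. In Picard rank $3$, Theorems~5.7 and 6.6 in \cite{Bat} leave two possibilities. Either there are three pairwise disjoint primitive collections, or there is a partition $[n] = X_0 \sqcup \dotsb \sqcup X_4$ such that the primitive collections are $P_j = X_j \cup X_{j+1}$ for $j \in \ZZ/5\ZZ$. In the latter case, the relations listed there satisfy $\gamma_{P_2} = \gamma_{P_1} + \gamma_{P_3}$ and $\gamma_{P_4} = \gamma_{P_0} + \gamma_{P_3}$. The extremal collections are thus $P_0$, $P_1$ and $P_3$, and the last is disjoint from the other two. In both cases, Part~2 of Proposition~\ref{p:isolated} applies.
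\end{proof}

\begin{remark}
It is shown in \S3.1 of \cite{BC} that $\Tor_i^S(M,\Bbbk)_p = 0$ if $H_B^j(M)_{p-a_I} = 0$ for all $j \geq 0$ and all $|I| = i+j$. Together with Lemma~\ref{l:tight}, this gives another proof of the case $i \geq d$. For smaller $i$, the condition on $H_B^1(M)$ does not follow from regularity when some collection is tight.
\end{remark}

For surfaces, we obtain a complete answer.

\begin{example} \label{x:surfaces}
If $d = 2$ and $X \neq \PP^1 \times \PP^1$, then $\cB_i = \cD_i$ for all $i$. Only $i = 1$ and $n \geq 4$ remain to be checked. If $n \geq 5$, some two-element primitive collection is not extremal, so Part~1 of Proposition~\ref{p:isolated} applies. We saw this above for $n = 5$. For $n \geq 6$, there are $n(n-3)/2 > n$ pairwise nonproportional primitive relations and at most $n$ extremal rays.

If $n = 4$, then $X = \mathbb{F}_b$ with $b \geq 1$, where $a_1 = a_3 = (1,0)$, $a_2 = (-b,1)$ and $a_4 = (0,1)$. The only candidate is $p = (1,1)$. The proof of Proposition~\ref{p:isolated} uses $i \geq 2$ only to obtain $\gamma_Q(e) \geq 0$ in \eqref{e:other}. With $P = \{2,4\}$ we have $e = (b-1,-1)$, so this inequality holds.
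\end{example}

The inclusion $\cD_i \subseteq \cB_i$ came from modules of finite length. The next example shows that excluding $B$-torsion changes little when $i$ is less than the Picard rank.

\begin{example}
Let $|I| = i < n - d$ and suppose that $q$ is not nef. Choose a maximal cone $\sigma$ with $q \notin G_\sigma$, and choose $l \in \hs \setminus I$. The module $L := S[x_{\hs}^{-1}]/\langle x_k : k \in \sigma \rangle$ has exactly one monomial $y^e$ in each degree $e$. The cycle $z := \partial(y^{q-a_l} e_l \wedge e_I)$ has coefficients $y^q$ and $\pm y^{q - a_l + a_j}$ for $j \in I \cap \hs$. Let $M \subset L$ be generated by $1$ and these coefficients. All local cohomology of $L$ vanishes and $L/M$ is $B$-torsion, so the only local cohomology of $M$ is $H_B^1(M) = L/M$. This vanishes in nef degrees. Hence $M$ is $0$-regular and $H_B^0(M) = 0$. Since $y^q$ is a minimal generator of $M$, the cycle $z$ is not a boundary, and $\Tor_i^S(M,\Bbbk)_{q + a_I} \neq 0$.
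\end{example}

Our methods leave the following question open.

\begin{problem} \label{q:open}
Let $\cC$ be the minimal generating set of $\cK$. Can an exceptional degree occur other than for $i = 1$ on a product of projective spaces?
\end{problem}

\section{Finite Resolutions of $\sO_X$-modules}

In this last section, we prove Theorem~\ref{i:res}. We use the following result; see Theorem~A, Corollary~B and Remark~1.3 in \cite{HHL}, and \cite{BE2} for another approach. The structure sheaf of the diagonal in $X \times X$ has a resolution
\begin{equation} \label{e:diag}
0 \longrightarrow \mathscr{R}_d \longrightarrow \dotsb \longrightarrow \mathscr{R}_0 \longrightarrow \sO_\Delta \longrightarrow 0
\end{equation}
in which each $\mathscr{R}_i$ is a finite sum of line bundles $\sO_X(-\theta') \boxtimes \sO_X(-\theta)$ with $\theta', \theta \in \Theta$.

\begin{proposition} \label{p:upper}
Under the hypotheses of Part~1 of Theorem~\ref{i:res}, the sheaf $\sF(m+\delta)$ has a resolution of length at most $d$ by finite sums of the line bundles $\sO_X(-\theta)$ with $\theta \in \Theta$.
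\end{proposition}

\begin{proof}
If $\theta' = \sum_k t_k a_k \in \Theta$, then \eqref{e:gamma} gives $\gamma_P(\theta') \leq \sum_{k \in P} t_k < |P|$. As $\gamma_P(\theta')$ is an integer, the class $\delta + c - \theta'$ is nef. Regularity then gives $H^j(X, \sF(m + \delta - \theta')) = 0$ for all $j \geq 1$.

Tensor \eqref{e:diag} with the pullback of $\sF(m+\delta)$ from the first factor. The sequence stays exact, because all its terms are flat over that factor. The resulting terms have no higher direct images under the second projection. Pushing forward therefore resolves $\sF(m+\delta)$ by sums of the sheaves $H^0(X, \sF(m+\delta-\theta')) \otimes \sO_X(-\theta)$.
\end{proof}

\begin{remark}
If $\gamma_P(\delta) \geq |P| - 1$ for all extremal $P$, then one more step allows the resolution to begin in degree $m$, as it does in \cite{MS}. Let $\mathscr{G}$ be the kernel of $H^0(X,\sF(m)) \otimes \sO_X(-m) \to \sF$. By Theorem~6.9 in \cite{MS}, this map is surjective, and it is surjective on global sections after twisting by any element of $m + \cK$. Hence these twists of $\mathscr{G}$ have no higher cohomology. Since $\delta - \theta'$ is nef for all $\theta' \in \Theta$, the proof above applies to $\mathscr{G}$.
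\end{remark}

To prove sharpness, we transport a resolution from $X$ to a projective space on which a nonzero cohomology group appears. Fix $s \geq 2$ and set $a := s^2 + s$. Let $G$ have basis $f_0, \dotsc, f_s, h$, and let $S$ have variables $u_j, v_j, z_j$ for $0 \leq j \leq s$, with
\[
\deg(u_j) = \deg(v_j) = f_j \, , \qquad \deg(z_j) = h - a f_j \, .
\]
Let $X$ be the $\PP^s$-bundle over $(\PP^1)^{s+1}$ with this coordinate ring. It has dimension $2s+1$. Its primitive collections are the pairs $\{u_j, v_j\}$ and the set $\{z_0, \dotsc, z_s\}$, and the primitive relations are the coordinate functions on $G$. We take the minimal set $\cC = \{f_0, \dotsc, f_s, h\}$ and the ample class $A := f_0 + \dotsb + f_s + h$.

\begin{proposition} \label{p:lower}
There is a $0$-regular sheaf $\sF$ on $X$ such that $\sF((s-2)A)$ has no resolution, of any length, by finite sums of the line bundles $\sO_X(-\theta)$ with $\theta \in \Theta$.
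\end{proposition}

\begin{proof}
Setting every $z_j$ equal to $1$ maps $S$ onto $S' := \Bbbk[u_0,v_0, \dotsc, u_s,v_s]$. This ring is graded by $G' := G/\langle h - af_0, \dotsc, h - af_s \rangle$. The homomorphism $q \mapsto |q|$ given by $|f_j| = 1$ and $|h| = a$ maps $G'$ onto $\ZZ$ with finite kernel, and it induces the standard grading on $S'$.

Let $\PP := \PP^{2s+1}$ have coordinate ring $S'$. Let $U' \subset \PP$ be the complement of the linear spaces $\{u_j = v_j = 0\}$, and let $U \subset X$ be the complement of the divisors $\{z_j = 0\}$. Both are free quotients of the same open subset of $\Spec S'$, by the diagonalizable groups with character groups $\ZZ$ and $G'$ respectively. We thus have a finite flat map $\pi \colon U' \to U$ with $\pi^* \sO_U(q) = \sO_{U'}(|q|)$.

Choose $2s$ general elements of $S_h$. They cut out a curve $Y \subset X$, and their images in $S'$ cut out a complete intersection curve $Y' \subset \PP$ with coordinate ring $R$. The linear system $S_h$ is base point free, and it maps each divisor $\{z_j = 0\}$ onto a join of $s$ curves, which has dimension $2s-1$. Hence $Y \subset U$. The induced system on $\PP$ is also base point free, and $\{u_j = v_j = 0\}$ has dimension $2s-1$. Hence $Y' \subset U'$ and $Y' = \pi^{-1}(Y)$. Since $R$ is Cohen-Macaulay of dimension two, $H^0(Y, \sO_Y(q))$ is the component of $R$ whose degree is the image of $q$ in $G'$.

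We claim that, for $q = q_h h + \sum_j q_j f_j$,
\begin{equation} \label{e:nosections}
H^0(Y, \sO_Y(q)) = 0 \quad \text{if $q_h < s$, $q_0 < a$ and $q_1, \dotsc, q_s < 0$.}
\end{equation}
Indeed, a monomial of $S'$ in this degree would give $q = \sum_j n_j f_j + \sum_j \lambda_j (h - af_j)$ with $n_j \in \NN$ and $\lambda_j \in \ZZ$. From $a\lambda_j = n_j - q_j$, we get $\lambda_0 \geq 0$ and $\lambda_1, \dotsc, \lambda_s \geq 1$. Then $q_h = \sum_j \lambda_j \geq s$, a contradiction.

Let $\omega_Y$ be the dualizing sheaf of $Y$, and set
\[
e := (s-2)h + (a-2)f_0 - 2(f_1 + \dotsb + f_s), \qquad \sF := \omega_Y(-e) \, .
\]
For $c \in \cC$ and $q \in \cK$, the space $H^1(X, \sF(q - c))$ is dual to $H^0(Y, \sO_Y(e + c - q))$, which vanishes by \eqref{e:nosections}. As $\sF$ is supported on a curve, it is $0$-regular. We have $|e| = (s-2)(a+s+1) = |(s-2)A|$, and adjunction gives $\pi^*\omega_Y = \sO_{Y'}(2sa - 2s - 2) = \omega_{Y'}$. Therefore
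\[
\pi^* \sF\bigl((s-2)A\bigr) \cong \omega_{Y'} \, .
\]

Suppose that $\sE_\bullet$ is a resolution of $\sF((s-2)A)$ as in the statement. Its differentials are matrices over $S$. Setting every $z_j$ equal to $1$ yields a complex $\sE'_\bullet$ on $\PP$ whose terms are sums of line bundles $\sO_\PP(-|\theta|)$ with $\theta \in \Theta$. Exactly $2s+2$ variables have $|a_k| = 1$ and the others have $|a_k| = 0$, so $0 \leq |\theta| \leq 2s+1$. These line bundles have no higher cohomology. As $\sE'_\bullet$ lies in nonpositive cohomological degrees, the hypercohomology group $\mathbb{H}^1(\PP, \sE'_\bullet)$ is zero.

On the other hand, $\sE'_\bullet$ restricts on $U'$ to $\pi^*\sE_\bullet$, which resolves $\omega_{Y'}$ because $\pi$ is flat. The open sets $U'$ and $\PP \setminus Y'$ cover $\PP$, and $\sE'_\bullet$ is exact on their intersection. By the Mayer-Vietoris sequence, $\mathbb{H}^1(\PP, \sE'_\bullet)$ has the direct summand
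\[
\mathbb{H}^1(U', \sE'_\bullet) = H^1(Y', \omega_{Y'}) \neq 0 \, .
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{i:res}]
Part~1 is Proposition~\ref{p:upper}. For Part~2, take $X$ and $\sF$ from Proposition~\ref{p:lower}, with $\delta = (s-2)A$ and $c = h$. We have $\gamma_P(\delta + c) = s - 2 \geq |P| - 2$ for $P = \{u_j, v_j\}$, and $\gamma_P(\delta + c) = s - 1 = |P| - 2$ for $P = \{z_0, \dotsc, z_s\}$. When $s = 2$, we have $d = 5$ and $\delta = 0$.
\end{proof}

On these varieties, Part~1 applies to $\delta = (s-1)A$. Since regularity is preserved by nef twists, the least multiple of $A$ that works for all $0$-regular sheaves is exactly $\frac{d-3}{2}A$. On an arbitrary $X$, Part~1 applies to $\delta = (d-1)A$ for every ample class $A$. Thus the condition on primitive collections is sharp, while the best bound depending on $d$ alone is determined only up to a factor of about two.

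\end{document}
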